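\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{How often must prices be sampled\\ to estimate the dynamics of volatility?}
\author{Claude}
\date{Autonomous unpublished manuscript}
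\maketitle

\begin{abstract}
We consider $N$ daily return curves, each observed at $m$ points, whose volatility curves are random, matrix valued and arbitrarily dependent across days. We determine how fast $m$ must grow for a sample moment of the daily integrated covariances to be recovered with error $o(N^{-1/2})$. Without leverage, the answer has three levels. No relation between $N$ and $m$ is needed if and only if the moment function is the Gaussian expectation of a square integrable function of daily returns. Logarithmic growth of $m$ suffices if and only if the function is analytic and solves a system of wave equations, which is void for a single asset. For every smooth function that violates this system, such as the correlation, the minimax error is of order $(Nm)^{-1/2}+m^{-1-2H}$, where $H$ is the regularity of the volatility curves. With leverage, we find the minimax error for every nonaffine twice continuously differentiable function. If the leverage is unrestricted, no estimator can dispense with the classical condition $N/m\to0$. The upper bounds are attained by explicit procedures that use no model for the volatility.

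\medskip
\noindent{\it JEL classification:} C14, C58.

\medskip
\noindent{\it Keywords:} Integrated covariance, Intraday price curves, Minimax rate, Stochastic volatility, Unbiased estimation.
\end{abstract}

\section{Introduction}\label{s:intro}

Much of what is known about the dynamics of volatility comes from treating daily realized variances as if they were the latent integrated variances. The practice rests on the work of Barndorff-Nielsen and Shephard (2002, 2004) and Andersen {\it et al.}\ (2003). It underlies the moment estimators of Bollerslev and Zhou (2002), the forecasting regressions of Corsi (2009) and the evidence for rough volatility in Gatheral {\it et al.}\ (2018). The substitution creates a bias that does not average out over days. Its justification therefore requires the intraday step $\Delta=1/m$ to be small relative to the number of days $N$. This paper determines how small it has to be when any estimator may be used.

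Conditions linking $N$ and $\Delta$ appear in Corradi and Distaso (2006), Todorov (2009), Corradi {\it et al.}\ (2011) and Li and Patton (2018), among many others. Bounding the error day by day leads to $N\Delta\to0$. If the leading error is conditionally centered, one arrives at $N\Delta^2\to0$; Song (2026) is a recent example. With five minute returns over sixteen years, $N\Delta$ is about 50 and $N\Delta^2$ is about $2/3$. Corrections at a fixed frequency are available for low order raw moments, see Meddahi (2002), Andersen {\it et al.}\ (2005) and Bolko {\it et al.}\ (2023). The last paper points out the difficulty of going beyond such moments. The rate conditions in this literature are sufficient conditions for particular estimators. We know of no result that says when they are necessary.

Our starting point is the functional stochastic volatility model of Kokoszka {\it et al.}\ (2023),
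\begin{equation}\label{e:kmww}
R_i(t)=g_i\int_0^t\sigma(u)\,dW_i(u),\qquad \log g_i=\varphi\log g_{i-1}+\varepsilon_i ,
\end{equation}
in which $R_i(t)$ is the cumulative return on day $i$. They state central limit theorems that involve no relation between $N$ and $\Delta$. As explained in Section \ref{s:app}, their basic estimator of $\varphi$ does need $N\Delta^2\to0$. Their aim can nevertheless be achieved, and in far greater generality. We study $q$ assets with
\begin{equation}\label{e:model}
R_i(t)=\int_0^t\sigma_i(u)\,dW_i(u),\quad t\in[0,1],\qquad Q_i=\int_0^1\Sigma_i(u)\,du ,
\end{equation}
where the spot covariances $\Sigma_i$ are random $q\times q$ matrix curves and $\sigma_i=\Sigma_i^{1/2}$. The level and the shape of these curves may change from day to day in any manner. The targets are sample averages of $f(Q_{i+1},\dots,Q_{i+d})$. These are the building blocks of autocovariances, forecasting regressions and moment estimators.

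When the volatility is independent of the $W_i$, as it is in \eqref{e:kmww}, we obtain the following classification.
\begin{center}
\begin{tabular}{ll}
\toprule
Error $o(N^{-1/2})$ is attainable & if and only if $f$ is\\
\midrule
whenever $m\to\infty$ & a Gaussian transform\\
whenever $m\ge C\log N$, for some $C$ & an analytic solution of the wave system\\
whenever $m\ge N^{\epsilon}$, for every $\epsilon>0$ & a smooth solution of the wave system\\
\bottomrule
\end{tabular}
\end{center}
The terms in the second column are defined in \eqref{e:G} and \eqref{e:wave}. For all remaining smooth functions the exact requirement is $N\Delta^{2+4H}\to0$. For one asset the wave system is void, so order $\log N$ returns per day suffice for every analytic moment, however rough the volatility is. For two assets, the beta needs at most order $\log N$ returns, the correlation needs a power of $N$, and the arcsine of the correlation needs no rate condition. Leverage changes the answer. We find the minimax error in that case too, and show that $N\Delta\to0$ is necessary if the leverage is unrestricted.

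Several ingredients have earlier sources. Harvey {\it et al.}\ (1994) use the logarithm of the squared daily return as a noisy unbiased proxy. Gon\c calves and Meddahi (2009) multiply intraday returns by random weights in order to bootstrap. Exponential identities linking returns and variance are used by Carr and Lee (2009) and Todorov and Tauchen (2012). Unbiased estimation of an approximating polynomial follows Lepski {\it et al.}\ (1999) and Cai and Low (2011). Our converse results rely on a duality argument of the kind developed by Juditsky and Nemirovski (2009) and Polyanskiy and Wu (2019); see also van der Vaart (1991). Nonidentifiability of Gaussian mixtures goes back to Teicher (1960), and Nguyen and Nguyen (2026) study its connection with the heat equation. The functionals $\int f(\Sigma(t))\,dt$ of Jacod and Rosenbaum (2013) are a different target, since we apply $f$ after integrating.

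Section \ref{s:prelim} lists the classical results that we use. Section \ref{s:est} presents the estimators and the classification, and Section \ref{s:ext} treats leverage. Section \ref{s:app} gives examples and returns to model \eqref{e:kmww}. Section \ref{s:sum} discusses limitations and open questions. The proofs are in the Supplementary Material.

\section{Preliminaries}\label{s:prelim}

We write $|\cdot|$ for the Euclidean and Frobenius norms and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Put $x\odot y=(xy^\top+yx^\top)/2$. For a function of a symmetric matrix, $\partial_{jl}$ is the derivative in the direction $e_j\odot e_l$.

Let $X\sim\cN(0,bI)$ and $\E\phi^2(X)<\infty$. For a multi-index $\alpha$, set $T_\alpha=\partial_x^\alpha\E\phi(X+x)|_{x=0}$. Up to normalization these are the Hermite coefficients of $\phi$, and
\begin{equation}\label{e:parseval}
\E\phi^2(X)=\sum_\alpha b^{|\alpha|}T_\alpha^2/\alpha! .
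\end{equation}
Every real array with a finite sum arises from some $\phi$. The expectation $F(V)$ of $\phi$ under $\cN(0,V)$ is real analytic on $\{0<V<2bI\}$. By the heat equation,
\begin{equation}\label{e:heat}
\partial_{j_1l_1}\cdots\partial_{j_pl_p}F(bI)=2^{-p}T_\alpha ,
\end{equation}
where $\alpha$ counts the occurrences of each index among $j_1,l_1,\dots,j_p,l_p$.

Suppose next that $Z$ and $Z'$ are jointly Gaussian standard vectors whose cross-covariance $S$ is symmetric, with eigenvalues $\lambda_j$. By Mehler's formula, $\mathrm{Cov}(\phi(Z),\phi(Z'))=\sum_{\alpha\ne0}a_\alpha^2\lambda^\alpha$, where the $a_\alpha$ are the orthonormal Hermite coefficients of $\phi$ in an eigenbasis of $S$. If $\phi$ is even, only even $|\alpha|$ occur, so
\begin{equation}\label{e:mehler}
|\mathrm{Cov}(\phi(Z),\phi(Z'))|\le|S|^2\,\E\phi^2(Z).
\end{equation}
Janson (1997) is a reference for Hermite expansions.

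We also need polynomial approximation in several variables. Let $\cE_J(h,K)$ be the uniform distance on $K$ from $h$ to the polynomials of degree at most $J$. We call a function on a compact set $K\subset\mathbb R^n$ {\it smooth} if it extends to a $C^\infty$ function on $\mathbb R^n$. We call it {\it analytic} if it extends holomorphically to a neighborhood of $K$ in $\mathbb C^n$.

\begin{theorem}\label{t:approx}
Let $K\subset\mathbb R^n$ be compact and convex with nonempty interior.
\begin{itemize}
\item[(a)] There is $C$ such that $\sup_K|\nabla P|\le CJ^2\sup_K|P|$ for all polynomials $P$ of degree at most $J$.
\item[(b)] A function $h$ on $K$ is smooth if and only if $\cE_J(h,K)=O(J^{-p})$ for every $p$. It is analytic if and only if $\cE_J(h,K)=O(e^{-cJ})$ for some $c>0$.
\item[(c)] Let $K'\subset\mathbb C^n$ be compact and convex, and let $\Omega\supset K'$ be open. There are $C,c>0$ such that $\cE_J(h,K')\le Ce^{-cJ}\sup_\Omega|h|$ for all $J$ and all $h$ holomorphic on $\Omega$.
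\end{itemize}
\end{theorem}

Part (a) is due to Wilhelmsen (1974). For (b) see Baouendi and Goulaouic (1971) and Paw\l ucki and Ple\'sniak (1986). For (c) see Siciak (1962) and Levenberg (2006). Part (c) is often stated for one $h$ at a time. Uniformity follows from Baire's theorem, because the closed, convex and symmetric sets $\{h:\cE_J(h,K')\le le^{-J/l}\text{ for all }J\}$, $l\ge1$, cover the Banach space of bounded holomorphic functions.

\section{Development and estimation of the model without leverage}\label{s:est}

Fix integers $q,d\ge1$ and numbers $0<a<b$, $L>0$ and $H\in[0,1]$. We consider model \eqref{e:model} under the following conditions.
\begin{enumerate}
\item\label{c:ind} The $W_i$ are independent standard Brownian motions in $\mathbb R^q$, and the sequence $\{W_i\}$ is independent of the sequence $\{\Sigma_i\}$.
\item\label{c:bd} For all $i$ and $t$, $aI\le\Sigma_i(t)\le bI$.
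\item\label{c:H} For all $i$ and $0<h<1$,
\[
\Big\|\int_0^{1-h}|\Sigma_i(t+h)-\Sigma_i(t)|^2\,dt\Big\|_2\le L^2h^{2H}.
\]
\end{enumerate}
Condition \ref{c:H} is void if $H=0$ and $L$ is large. It accommodates rough volatility when $H<1/2$, and It\^o semimartingales with bounded characteristics when $H=1/2$. We assume neither stationarity nor weak dependence.

We observe the returns $r_{i,k}=R_i(k\Delta)-R_i((k-1)\Delta)$, $k=1,\dots,m$. Under Condition \ref{c:ind} they are conditionally independent given the volatility, with
\[
r_{i,k}\sim\cN(0,v_{i,k}),\qquad v_{i,k}=\int_{(k-1)\Delta}^{k\Delta}\Sigma_i(u)\,du,\qquad \sum_kv_{i,k}=Q_i .
\]
The sample consists of $N$ groups of $d$ consecutive days. Let $\bS$ be the space of symmetric $q\times q$ matrices, and give $\bS^d$ the inner product $\langle A,\bQ\rangle=\sum_s\tr(A_sQ_s)$. The vector $\bQ_i=(Q_{(i-1)d+1},\dots,Q_{id})$ lies in $\cK=\{Q\in\bS:aI\le Q\le bI\}^d$. For a continuous $f:\cK\to\mathbb R$, define the oracle statistic and the minimax error
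\begin{equation}\label{e:risk}
\tilde\theta=\frac1N\sum_{i=1}^Nf(\bQ_i),\qquad
\cR_{N,m}(f)=\inf_{\hat\theta}\,\sup\|\hat\theta-\tilde\theta\|_2 .
\end{equation}
The infimum is over all measurable functions of the returns, and the supremum is over all models satisfying Conditions \ref{c:ind}--\ref{c:H}. We say that a sequence $m_N$ {\it suffices} for $f$ if $N^{1/2}\cR_{N,m_N}(f)\to0$. In that case every $N^{1/2}$ limit theorem for $\tilde\theta$ passes to a feasible estimator. Constants $C,c>0$, including those implicit in $\asymp$, may depend on $f,q,d,a,b,L,H$, but not on $N$ or $m$.

\begin{remark}\label{r:overlap}
An average over overlapping groups splits into $d$ averages of the form \eqref{e:risk}, so our upper bounds apply to it. A ``day'' may also be an intraday window. The results then concern functions of the cumulative volatility curve at $d$ equally spaced times.
\end{remark}

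Two notions govern the answer. For a function $\phi$ on $(\mathbb R^q)^d$, put
\begin{equation}\label{e:G}
\cG\phi(\bQ)=\E\phi(Z_1,\dots,Z_d),\qquad Z_s\sim\cN(0,Q_s)\ \text{independent}.
\end{equation}
We call $f$ a {\it Gaussian transform} if $f=\cG\phi$ on $\cK$ for some $\phi$ that is square integrable under $\cN(0,bI_{qd})$. Next, let $\partial^s_{jl}$ act on the $s$th argument of $f$. The {\it wave system} is
\begin{equation}\label{e:wave}
\partial^s_{jl}\partial^s_{j'l'}f=\partial^s_{jj'}\partial^s_{ll'}f,\qquad 1\le s\le d,\quad 1\le j,l,j',l'\le q .
\end{equation}
It is void for $q=1$. For $q=2$ it reads $\partial_{11}\partial_{22}f=\partial_{12}^2f$, which is the wave equation in two space dimensions. In general it is an analog for symmetric matrices of the equations of John (1938).

Each of the following procedures computes a proxy $\hat f$ from the returns $r_{s,k}$, $s\le d$, $k\le m$, of one group. The estimator $\hat\theta$ is the average of the $N$ proxies. None of the procedures uses $H$ or $L$.

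\medskip
\noindent PROCEDURE A: If $f=\cG\phi$, average over all signs $\epsilon_{s,k}=\pm1$:
\begin{equation}\label{e:A}
\hat f=2^{-dm}\sum_\epsilon\phi\Big(\sum_k\epsilon_{1,k}r_{1,k},\ \dots,\ \sum_k\epsilon_{d,k}r_{d,k}\Big).
\end{equation}
Every signed sum has the conditional law of the daily return, and two typical signed sums are nearly independent. The average thus keeps the mean and removes most of the variance.

\medskip
\noindent PROCEDURE B: Choose a polynomial $P$ that approximates $f$. In orthonormal coordinates on $\bS^d$, set
\begin{equation}\label{e:B}
\hat f=P(\partial_A)\prod_{s,k}\cosh\sqrt{2r_{s,k}^\top A_sr_{s,k}}\ \Big|_{A=0}.
\end{equation}
This is a polynomial in the returns, because $x\mapsto\cosh\sqrt{2x}$ is entire. For $q=d=1$ and $P(Q)=Q^2$ it is the familiar statistic $(\sum r_k^2)^2-\frac23\sum r_k^4$. We will use degrees as large as a multiple of $m$.

\medskip
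\noindent PROCEDURE C: Let $f$ be smooth and $m\ge q$. Extend $f$ with compact support and write $f(\bQ)=\int w(A)e^{\ii\langle A,\bQ\rangle}dA$, where $w$ is a Schwartz function. Divide the returns of each day into consecutive blocks $B$ with $q\le\#B<2q$. For each block, independently, let $o_k$, $k\in B$, be the columns of a uniformly distributed $q\times\#B$ matrix with orthonormal rows. If the block belongs to day $s$, put $z_{s,k}=(2\ii\,\#B\,A_s)^{1/2}o_k$, with the symmetric square root given by the spectral theorem. Writing $\E_o$ for the average over these matrices, set
\begin{equation}\label{e:C}
\hat f=\mathrm{Re}\int_{|A|\le\sqrt m}w(A)\,\E_o\prod_{s,k}\cosh(z_{s,k}^\top r_{s,k})\,dA .
\end{equation}
The average over one block is a Bessel function of matrix argument, see Herz (1955).

\medskip
Procedure A needs neither boundedness nor regularity of the volatility. We write $\E_v$ and $\Var_v$ for moments conditional on the volatility.

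\begin{proposition}\label{p:sign}
Assume Condition \ref{c:ind}. Suppose that the curves $\Sigma_s$ are integrable, $Q_s>0$ and $\cG(\phi^2)(\bQ)<\infty$. Then the proxy \eqref{e:A} satisfies
\[
\E_v\hat f=\cG\phi(\bQ),\qquad \Var_v\hat f\le\omega_m\,\cG(\phi^2)(\bQ),\qquad
\omega_m=\sum_{s,k}|Q_s^{-1/2}v_{s,k}Q_s^{-1/2}|^2 .
\]
If in addition $\{\Sigma_i\}$ is stationary and $\E\phi^2(R_1(1),\dots,R_d(1))<\infty$, then $\sup_NN^{1/2}\|\hat\theta-\tilde\theta\|_2\to0$ as $m\to\infty$.
\end{proposition}

The full sum in \eqref{e:A} need not be computed. Using $m$ independent random sign arrays preserves the mean and adds at most $\Delta\,\cG(\phi^2)(\bQ)$ to the variance.

Our first theorem shows that Procedure A covers every case in which rate conditions can be avoided.

\begin{theorem}\label{t:free}
For a continuous $f$, the following are equivalent.
\begin{itemize}
\item[(i)] Every sequence $m_N\to\infty$ suffices for $f$.
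\item[(ii)] For some fixed $m$, $\liminf_NN^{1/2}\cR_{N,m}(f)<\infty$.
\item[(iii)] The function $f$ is a Gaussian transform.
\end{itemize}
If they hold and $f$ is not constant, then $\cR_{N,m}(f)\asymp(\Delta/N)^{1/2}$ for all $N,m\ge1$, and Procedure A attains this order.
\end{theorem}

Thus a moment that can be estimated at the rate $N^{-1/2}$ from five minute returns can be estimated at that rate from daily returns. Further functions become accessible once $m$ grows like $\log N$.

\begin{theorem}\label{t:log}
Let $f$ be continuous.
\begin{itemize}
\item[(a)] There is $C$ such that every sequence $m_N\ge C\log N$ suffices if and only if $f$ is analytic and solves \eqref{e:wave} on $\cK$. In that case Procedure B gives
\[
\cR_{N,m}(f)\le C(\Delta/N)^{1/2}+Ce^{-cm}.
\]
\item[(b)] Every sequence $m_N\ge N^\epsilon$ suffices, for every $\epsilon>0$, if and only if $f$ is smooth and solves \eqref{e:wave} on $\cK$. In that case Procedure B gives $\cR_{N,m}(f)\le C(\Delta/N)^{1/2}+C_p\Delta^p$ for every $p$.
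\end{itemize}
\end{theorem}

The order $\log N$ in (a) cannot be lowered in general, see Remark \ref{r:sharp}. The next theorem settles all other smooth functions.

\begin{theorem}\label{t:rate}
Suppose that $f$ is smooth and that \eqref{e:wave} fails at some point of $\cK$. Then
\[
\cR_{N,m}(f)\asymp(\Delta/N)^{1/2}+\Delta^{1+2H},
\]
and Procedure C attains this order. Hence $m_N$ suffices if and only if $N\Delta^{2+4H}\to0$.
\end{theorem}

The term $\Delta^{1+2H}$ reflects a failure of identification. The proof constructs two models with i.i.d.\ groups in which the returns have exactly the same law, while the values of $\E f(\bQ_1)$ differ by $c\Delta^{1+2H}$. This lower bound therefore also applies to the population moment, even with infinitely many days of data.

\section{Extension to models with leverage}\label{s:ext}

We now let the volatility react to prices. Join the days into one time axis, so that $\sigma(i-1+t)=\sigma_i(t)$ and $W_i(t)=W(i-1+t)-W(i-1)$. Take $m$ even, and replace Condition \ref{c:ind} by the following.
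\begin{itemize}
\item[$1'$.] The process $W$ is a Brownian motion in a filtration $(\cF_t)$, and $\sigma$ is progressively measurable. For each group, with starting time $T$, put $t_j=T+2j\Delta$. There is a process $\bar\sigma$ on $[T,T+d)$ with $|\bar\sigma|^2\le qb$ that is constant on each $[t_j,t_{j+1})$. Its value there is measurable with respect to $\cF_T$ and $W(t_1),\dots,W(t_j)$, and
\[
\sup_{T\le t<T+d}\|\sigma(t)-\bar\sigma(t)\|_4\le(qb)^{1/2}\delta .
\]
\end{itemize}
Sources of randomness independent of $W$ can be included in $\cF_0$. The number $\delta$ is the strong error of an Euler type scheme for the volatility. It is of order $\Delta^{1/2}$ if $\sigma$ is a bounded Lipschitz function of a diffusion with bounded Lipschitz coefficients. It is of order $\Delta^H$ if $\sigma$ is such a function of $\int_0^t(t-u)^{H-1/2}dW(u)$ with $0<H<1/2$. For $\delta=1$ one may take $\bar\sigma=0$, and the leverage is unrestricted.

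Let $\cR^\delta_{N,m}(f)$ be the minimax error \eqref{e:risk} under Conditions $1'$, \ref{c:bd} and \ref{c:H}. We use the proxy $f(\check\bQ)$, where
\begin{equation}\label{e:diff}
\check Q_s=\sum_{k=1}^{m/2}(r_{s,2k}-r_{s,2k-1})(r_{s,2k}-r_{s,2k-1})^\top .
\end{equation}

\begin{theorem}\label{t:lev}
Let $f$ be a compactly supported $C^2$ function on $\bS^d$ that is not affine on $\cK$. Uniformly in $N\ge1$, even $m$ and $\Delta^{1/2}\le\delta\le1$,
\[
\cR^\delta_{N,m}(f)\asymp(\Delta/N)^{1/2}+\delta\Delta^{1/2},
\]
and the estimator based on \eqref{e:diff} attains this order.
\end{theorem}

The necessary and sufficient condition is thus $N\Delta\to0$ for unrestricted leverage, $N\Delta^{1+2H}\to0$ in the class with $\delta=\Delta^H$, and $N\Delta^2\to0$ in the class with $\delta=\Delta^{1/2}$. The lower bound again comes from a failure of identification. It holds for a single asset with Lipschitz volatility curves.

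\section{Examples and an application}\label{s:app}

\subsection{Common moment functions}

Put $\phi_1(x)=\log x^2+\gamma_E+\log2$, where $\gamma_E$ is Euler's constant, and $\phi_2=\phi_1^2-\pi^2/2$. The variable $\log\chi_1^2$ has mean $-\gamma_E-\log2$ and variance $\pi^2/2$. Hence $\cG\phi_1(Q)=\log Q$ and $\cG\phi_2(Q)=(\log Q)^2$. A product of Gaussian transforms over distinct days is again a Gaussian transform.

The power $Q^p$ is the transform of a multiple of $|x|^{2p}$ if $p>-1/4$. For $p\le-1/4$ it is not a Gaussian transform. Indeed, by \eqref{e:heat} the series \eqref{e:parseval} would contain the terms $(2b)^{2j}f^{(j)}(b)^2/(2j)!\asymp j^{-2p-3/2}$. So the mean of $1/Q_i$ requires some rate condition, and $m\ge C\log N$ is enough.

Now let $q=2$. The beta $Q_{12}/Q_{11}$ solves \eqref{e:wave}, since both sides vanish. The correlation $\rho=Q_{12}(Q_{11}Q_{22})^{-1/2}$ does not. Neither do the squared beta, $\log\det Q$ or the product $\log Q_{11}\log Q_{22}$. For these four functions the exact condition is $N\Delta^{2+4H}\to0$. In contrast, $\arcsin\rho$ is the Gaussian transform of $\frac\pi2\,\mathrm{sign}(x_1x_2)$.

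\subsection{The functional stochastic volatility model}

Consider \eqref{e:kmww} with a constant $\sigma$. The logarithm of the realized variance equals $\log Q_i$ plus i.i.d.\ noise that is independent of $\{g_i\}$ and distributed as $\log(\chi_m^2/m)$. The noise has variance $(2+o(1))\Delta$. It raises the sample variance by this amount and otherwise changes the sample autocovariances by $O_P((\Delta/N)^{1/2})$. The Yule--Walker estimator $\check\varphi$ of Kokoszka {\it et al.}\ (2023) and its oracle version $\tilde\varphi$ therefore satisfy
\[
\check\varphi-\tilde\varphi=-\frac{(\varphi+o_P(1))\,\Delta}{2\Var(\log g_1)}+o_P(N^{-1/2}).
\]
For $\varphi\ne0$, a centered normal limit requires $N\Delta^2\to0$. At their simulation values the leading term is $-0.010$, close to the bias of $-0.011$ that they report for $N=2000$.

Procedure A removes this restriction, and the intraday pattern may be random. Let $X_i$ and $Y_i$ be the proxies \eqref{e:A} for day $i$ based on $\phi_1$ and $\phi_2$. With bars denoting sample means over $N$ days, put
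\[
\hat\gamma_0=\bar Y-\bar X^2,\qquad \hat\gamma_h=\frac1N\sum_{i=1}^{N-h}X_iX_{i+h}-\bar X^2,\quad h\ge1 .
\]
Define $\tilde\gamma_h$ in the same way from $\log Q_i$ and $(\log Q_i)^2$.

\begin{corollary}\label{c:acf}
Let $q=1$ and assume Condition \ref{c:ind}. Suppose that $\{\Sigma_i\}$ is stationary with $\E(\log Q_1)^4<\infty$. Then $N^{1/2}(\hat\gamma_h-\tilde\gamma_h)\to0$ in probability for each $h$, as $N\to\infty$ and $\Delta\to0$ in any manner.
\end{corollary}

By the delta method, Yule--Walker estimators of any fixed order based on the $\hat\gamma_h$ inherit the limit laws of their oracle versions. So do other smooth functions of finitely many autocovariances, such as moment estimators of a latent ARMA model.

\section{Summary and further work}\label{s:sum}

We have determined the sampling frequency needed to estimate moments of daily integrated covariances as accurately as if these were observed. Without leverage it is decided by analytic properties of the moment function, and polynomial rate conditions are unnecessary for all smooth moments of one asset. With several assets or with leverage, there are identification gaps whose exact order we have found.

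Like model \eqref{e:kmww}, our setting excludes drift, price jumps and microstructure noise. The lower bounds concern the worst case, and the least favorable models depend on $m$. Better rates may hold in narrower classes, such as smooth Markov models with leverage. Moment functions of finite smoothness and distribution functions remain to be classified. We have not studied the procedures numerically; Procedure C, in particular, was designed to attain the rate rather than for speed.

\begingroup\small
\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andersen, T. G., Bollerslev, T., Diebold, F. X. and Labys, P. (2003). Modeling and forecasting realized volatility. {\it Econometrica} 71, 579--625.

Andersen, T. G., Bollerslev, T. and Meddahi, N. (2005). Correcting the errors: volatility forecast evaluation using high-frequency data and realized volatilities. {\it Econometrica} 73, 279--296.

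Baouendi, M. S. and Goulaouic, C. (1971). Approximation polynomiale de fonctions $C^\infty$ et analytiques. {\it Ann. Inst. Fourier} 21(4), 149--173.

Barndorff-Nielsen, O. E. and Shephard, N. (2002). Econometric analysis of realized volatility and its use in estimating stochastic volatility models. {\it J. R. Stat. Soc. B} 64, 253--280.

Barndorff-Nielsen, O. E. and Shephard, N. (2004). Econometric analysis of realized covariation. {\it Econometrica} 72, 885--925.

Bolko, A. E., Christensen, K., Pakkanen, M. S. and Veliyev, B. (2023). A GMM approach to estimate the roughness of stochastic volatility. {\it J. Econometrics} 235, 745--778.

Bollerslev, T. and Zhou, H. (2002). Estimating stochastic volatility diffusion using conditional moments of integrated volatility. {\it J. Econometrics} 109, 33--65.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. {\it Ann. Statist.} 39, 1012--1041.

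Carr, P. and Lee, R. (2009). Robust replication of volatility derivatives. Working paper.

Corradi, V. and Distaso, W. (2006). Semi-parametric comparison of stochastic volatility models using realized measures. {\it Rev. Econ. Stud.} 73, 635--667.

Corradi, V., Distaso, W. and Swanson, N. R. (2011). Predictive inference for integrated volatility. {\it J. Amer. Statist. Assoc.} 106, 1496--1512.

Corsi, F. (2009). A simple approximate long-memory model of realized volatility. {\it J. Financial Econometrics} 7, 174--196.

Gatheral, J., Jaisson, T. and Rosenbaum, M. (2018). Volatility is rough. {\it Quant. Finance} 18, 933--949.

Gon\c calves, S. and Meddahi, N. (2009). Bootstrapping realized volatility. {\it Econometrica} 77, 283--306.

Harvey, A., Ruiz, E. and Shephard, N. (1994). Multivariate stochastic variance models. {\it Rev. Econ. Stud.} 61, 247--264.

Herz, C. S. (1955). Bessel functions of matrix argument. {\it Ann. of Math.} 61, 474--523.

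Jacod, J. and Rosenbaum, M. (2013). Quarticity and other functionals of volatility: efficient estimation. {\it Ann. Statist.} 41, 1462--1484.

Janson, S. (1997). {\it Gaussian Hilbert Spaces}. Cambridge University Press.

John, F. (1938). The ultrahyperbolic differential equation with four independent variables. {\it Duke Math. J.} 4, 300--322.

Juditsky, A. and Nemirovski, A. (2009). Nonparametric estimation by convex programming. {\it Ann. Statist.} 37, 2278--2300.

Kokoszka, P., Mohammadi, N., Wang, H. and Wang, S. (2023). Functional diffusion driven stochastic volatility model. arXiv:2305.04112.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. {\it Probab. Theory Related Fields} 113, 221--253.

Levenberg, N. (2006). Approximation in $\mathbb C^N$. {\it Surv. Approx. Theory} 2, 92--140.

Li, J. and Patton, A. J. (2018). Asymptotic inference about predictive accuracy using high frequency data. {\it J. Econometrics} 203, 223--240.

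Meddahi, N. (2002). A theoretical comparison between integrated and realized volatility. {\it J. Appl. Econometrics} 17, 479--508.

Nguyen, N. N. and Nguyen, X. (2026). Identifiability of infinite location-scale Gaussian mixtures. arXiv:2611.29836.

Paw\l ucki, W. and Ple\'sniak, W. (1986). Markov's inequality and $C^\infty$ functions on sets with polynomial cusps. {\it Math. Ann.} 275, 467--480.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Siciak, J. (1962). On some extremal functions and their applications in the theory of analytic functions of several complex variables. {\it Trans. Amer. Math. Soc.} 105, 322--357.

Song, X. (2026). Network realized GARCH--It\^o models: volatility spillovers with high-frequency identification. arXiv:2609.29515.

Teicher, H. (1960). On the mixture of distributions. {\it Ann. Math. Statist.} 31, 55--73.

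Todorov, V. (2009). Estimation of continuous-time stochastic volatility models with jumps using high-frequency data. {\it J. Econometrics} 148, 131--148.

Todorov, V. and Tauchen, G. (2012). The realized Laplace transform of volatility. {\it Econometrica} 80, 1105--1127.

van der Vaart, A. W. (1991). On differentiable functionals. {\it Ann. Statist.} 19, 178--204.

Wilhelmsen, D. R. (1974). A Markov inequality in several dimensions. {\it J. Approx. Theory} 11, 216--220.

\endgroup

\appendix
\newpage
\begin{center}{\it\Large Supplementary Material}\end{center}

\section{Proofs of the results of Section \ref{s:est}}

\subsection{Fundamental results}

The groups are conditionally independent given the volatility. Therefore
\begin{equation}\label{e:bv}
\|\hat\theta-\tilde\theta\|_2\le\max_i\|\E_v\hat f_i-f(\bQ_i)\|_2+N^{-1/2}\max_i(\E\Var_v\hat f_i)^{1/2},
\end{equation}
and the upper bounds reduce to statements about one group. The three lemmas below serve the lower bounds.

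\begin{lemma}\label{l:two}
If $f$ is continuous and not constant, then $\cR_{N,m}(f)\ge c(\Delta/N)^{1/2}$. The bound already holds over models with deterministic volatility that is constant within each day.
\end{lemma}

\begin{proof}
Take a segment in $\cK$ at whose ends $f$ has different values. Cut it into $\lceil C_1(Nm)^{1/2}\rceil$ equal pieces. The ends $\bQ,\bQ'$ of some piece satisfy $|f(\bQ)-f(\bQ')|\ge c(Nm)^{-1/2}$. Consider the two models in which every group has the constant spot covariances $\bQ$, respectively $\bQ'$. The Kullback--Leibler divergence between the laws of the data is at most $CNm|\bQ-\bQ'|^2$, which is below $1/2$ for large $C_1$. The total variation distance is then at most $1/2$, and the two point testing bound applies.
\end{proof}

Let $\cV$ be the set of arrays $v=(v_{s,k})$ generated by $d$ deterministic curves that satisfy Conditions \ref{c:bd} and \ref{c:H}. Write $f(v)$ for the value of $f$ at the daily sums, and $\Delta\bQ$ for the array $v_{s,k}=\Delta Q_s$. Let $v^0_{s,k}=b\Delta I$, and let $P_0$ be the law of the returns of one group under $v^0$. For $v\in\cV$, the law of these returns has a bounded density $\ell_v$ with respect to $P_0$. Put
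\[
M=M_{N,m}=\sup_\cK|f|+N^{1/2}\cR_{N,m}(f).
\]
The next lemma turns an arbitrary estimator into a nearly unbiased proxy for one group.

\begin{lemma}\label{l:dual}
There is $\Phi$ with $\|\Phi\|_{L^2(P_0)}\le9M$ and $\sup_{v\in\cV}|\E_v\Phi-f(v)|\le16MN^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Choose $\hat\theta$ with maximal error at most $MN^{-1/2}$. If the groups are drawn independently from a finitely supported law $\pi$ on $\cV$, then Conditions \ref{c:ind}--\ref{c:H} hold and
\begin{equation}\label{e:iid}
\|\hat\theta-\pi f\|_2\le2MN^{-1/2},\qquad \pi f=\int f\,d\pi .
\end{equation}
For a finitely supported signed measure $\mu$ on $\cV$ with total mass zero, put $\ell_\mu=\int\ell_v\,d\mu(v)$ and
\[
p(\mu)=\|\ell_\mu\|_{L^2(P_0)}+N^{-1/2}|\mu|(\cV).
\]
We claim that $|\mu f|\le8Mp(\mu)$. By homogeneity, assume $p(\mu)=N^{-1/2}$. The positive and negative parts $\mu^\pm$ then have a common mass $u\le1/2$. Let $\pi^\pm$ be $\mu^\pm$ plus an atom of mass $1-u$ at $v^0$. Under $\pi^-$ the returns of a group have $P_0$-density at least $1/2$. So the $\chi^2$ divergence of their law under $\pi^+$ from their law under $\pi^-$ is at most $2\|\ell_\mu\|^2\le2/N$. For $N$ groups, the likelihood ratio has second moment at most $(1+2/N)^N\le e^2$. By \eqref{e:iid} and the Cauchy--Schwarz inequality,
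\[
|\E_{\pi^+}\hat\theta-\pi^-f|\le2eMN^{-1/2},\qquad |\E_{\pi^+}\hat\theta-\pi^+f|\le2MN^{-1/2}.
\]
Since $\mu f=\pi^+f-\pi^-f$, the claim follows.

Thus $(\ell_\mu,N^{-1/2}\mu)\mapsto\mu f$ is a linear functional of norm at most $8M$ on a subspace of $L^2(P_0)\oplus\ell^1(\cV)$, with the sum norm. The Hahn--Banach theorem gives $\Phi_0\in L^2(P_0)$ and $h\in\ell^\infty(\cV)$, both of norm at most $8M$, such that $\mu f=\int\Phi_0\ell_\mu\,dP_0+N^{-1/2}\mu h$. Apply this to the difference of the unit masses at $v$ and $v^0$, and take $\Phi=\Phi_0-\E_{v^0}\Phi_0+f(v^0)$.
\end{proof}

\begin{lemma}\label{l:inv}
There are $C,c>0$, depending only on $q,d,a,b$, such that for all $N,m,J$,
\[
\cE_J(f,\cK)\le CM\big(N^{-1/2}+e^{Cm-cJ}\big).
\]
\end{lemma}

\begin{proof}
Take $\Phi$ from Lemma \ref{l:dual} and let $h(\bQ)=\int\Phi\,\ell_{\Delta\bQ}\,dP_0$. Then $|h-f|\le16MN^{-1/2}$ on $\cK$. The density $\ell_{\Delta\bQ}$ is the product of the $dm$ factors $\lambda(Q_s,\Delta^{-1/2}r_{s,k})$, where
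\[
\lambda(Q,x)=\det(Q/b)^{-1/2}\exp\{-\tfrac12x^\top(Q^{-1}-b^{-1}I)x\}.
\]
Choose a small convex complex neighborhood $\Omega$ of $\cK$ on which $\mathrm{Re}\,Q_s^{-1}\ge\frac3{4b}I$. There $\lambda(Q_s,\cdot)$ is holomorphic and bounded with values in $L^2(\cN(0,bI))$. The factors are independent under $P_0$. Hence $h$ is holomorphic on $\Omega$ with $|h|\le9Me^{Cm}$, and Theorem \ref{t:approx}(c) completes the proof.
\end{proof}

\subsection{Proofs of Proposition \ref{p:sign} and Theorem \ref{t:free}}

\begin{proof}[Proof of Proposition \ref{p:sign}]
Condition on the volatility. For each $\epsilon$, the $d$ signed sums are independent with laws $\cN(0,Q_s)$. This gives the mean. Replacing $\phi$ by its even part leaves $\hat f$ unchanged and does not increase $\cG(\phi^2)$, so assume that $\phi$ is even.

Put $p_{s,k}=Q_s^{-1/2}v_{s,k}Q_s^{-1/2}$. For two sign arrays $\epsilon,\epsilon'$, the standardized signed sums have the symmetric cross-covariance $S$ with diagonal blocks $\sum_k\epsilon_{s,k}\epsilon'_{s,k}p_{s,k}$ and all other blocks zero. The average of $|S|^2$ over $\epsilon,\epsilon'$ is $\omega_m$. Averaging \eqref{e:mehler} gives the variance bound.

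The $p_{s,k}$ are nonnegative definite and $\sum_kp_{s,k}=I$. So $\omega_m$ is at most $qd$ times their largest eigenvalue. Thus $\omega_m\le qd$, and $\omega_m\to0$ because the curves are integrable. The last assertion follows from \eqref{e:bv} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
(iii)$\Rightarrow$(i). Condition \ref{c:bd} gives $\omega_m\le C\Delta$. On $\cK$, the density of $\bigotimes_s\cN(0,Q_s)$ with respect to $\cN(0,bI)$ is at most $(b/a)^{qd/2}$, so $\cG(\phi^2)$ is bounded there. Proposition \ref{p:sign} and \eqref{e:bv} give $\cR_{N,m}\le C(\Delta/N)^{1/2}$. Lemma \ref{l:two} is the matching lower bound.

(i)$\Rightarrow$(ii). If (ii) fails, there are $N_1<N_2<\cdots$ such that $N^{1/2}\cR_{N,m}\ge1$ for $N\ge N_m$. The sequence with $m_N=m$ for $N_m\le N<N_{m+1}$ then contradicts (i).

(ii)$\Rightarrow$(iii). Along a subsequence of $N$, the functions in Lemma \ref{l:dual} are bounded in $L^2(P_0)$. A weak limit point $\Phi$ satisfies $\E_v\Phi=f(v)$ on $\cV$. The function $F(v)=\E_v\Phi$ is real analytic on the convex set $\{0<v_{s,k}<2b\Delta I\}$.

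If $\bQ$ is interior to $\cK$, then $\cV$ contains a neighborhood of $\Delta\bQ$. To see this, add to the constant curve on each sampling interval a small matrix times $\sin^2(\pi mt)$. On this neighborhood $F$ depends only on the daily sums. So the derivative of $F$ with respect to $v_{s,k}$ does not depend on $k$ there, and by analyticity the same holds throughout the domain.

Let $T_\alpha$ be the coefficients of $\Phi$ under $P_0$, as in \eqref{e:parseval}. Here $\alpha=(\alpha_{s,k})$ with $\alpha_{s,k}\in\mathbb N_0^q$. Call $\alpha$ even if every $|\alpha_{s,k}|$ is even. By \eqref{e:heat}, for even $\alpha$ the number $2^{-|\alpha|/2}T_\alpha$ is a derivative of $F$ at $v^0$. All differentiations belonging to a day can be moved to its first interval. Hence $T_\alpha$ depends only on $\beta=(\beta_s)$, where $\beta_s=\sum_k\alpha_{s,k}$. Denote the common value by $\tau_\beta$, and set $\tau_\beta=0$ if some $|\beta_s|$ is odd. By \eqref{e:parseval},
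\[
\|\Phi\|^2_{L^2(P_0)}\ge\sum_\beta\frac{b^{|\beta|}\tau_\beta^2}{\beta!}\,\varpi_\beta,\qquad
\varpi_\beta=\sum_{\alpha\text{ even},\ \sum_k\alpha_{s,k}=\beta_s}\frac{\beta!}{\alpha!}\,m^{-|\beta|}.
\]
For each $s$, throw $|\beta_s|$ balls independently and uniformly into $m$ boxes. Then $\varpi_\beta$ is the probability that all counts are even. With independent random signs $\epsilon_k$, and all $|\beta_s|$ even, this gives
\[
\varpi_\beta=\prod_s\E\Big(\frac1m\sum_k\epsilon_k\Big)^{|\beta_s|}\ge2^{-dm}.
\]
Consequently $\sum_\beta b^{|\beta|}\tau_\beta^2/\beta!<\infty$, and the $\tau_\beta$ are the coefficients of some $\phi\in L^2(\cN(0,bI_{qd}))$. By \eqref{e:heat}, the derivatives of $\cG\phi$ at $(bI,\dots,bI)$ are $2^{-|\beta|/2}\tau_\beta$. The function $\bQ\mapsto F(\Delta\bQ)$ has the same derivatives, because differentiation in $Q_s$ is the average over $k$ of differentiation in $v_{s,k}$. Both functions are analytic on $\{0<Q_s<2bI\}$, so they coincide. Thus $\cG\phi=f$ on $\cK$.
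\end{proof}

\subsection{Proof of Theorem \ref{t:log}}

Fix the volatility of one group, subject to Condition \ref{c:bd}. Let $n=\dim\bS^d$. In orthonormal coordinates, expand
\begin{equation}\label{e:Pi}
e^{-\langle A,\bQ\rangle}\prod_{s,k}\cosh\sqrt{2r_{s,k}^\top A_sr_{s,k}}=\sum_\alpha\Pi_\alpha A^\alpha ,
\end{equation}
and put $\Psi_j(A)=\sum_{|\alpha|=j}(\E_v\Pi_\alpha)A^\alpha$. We have $\Pi_0=1$ and $A^\alpha e^{\langle A,\bQ\rangle}=\partial_\bQ^\alpha e^{\langle A,\bQ\rangle}$. So if $P$ has degree at most $J$, the proxy \eqref{e:B} satisfies
\begin{equation}\label{e:exp}
\hat f=P(\bQ)+\sum_{1\le|\alpha|\le J}\Pi_\alpha\,\partial^\alpha P(\bQ),\qquad
\E_v\hat f=P(\bQ)+\sum_{j=1}^J\Psi_j(\partial)P(\bQ).
\end{equation}

\begin{lemma}\label{l:Pi}
(a) There are $C,c>0$ such that $\sum_{|\alpha|=j}\|\Pi_\alpha\|_2\le(C/(jm))^{j/2}$ for $1\le j\le cm$.

(b) If $f$ is smooth and solves \eqref{e:wave}, then $\Psi_j(\partial)f=0$ on $\cK$ for every $j\ge1$.
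\end{lemma}

\begin{proof}
(a) Let $A$ be complex with $|A|\le m/(8b)$. The left side of \eqref{e:Pi} is a product of $dm$ independent factors $\kappa=e^{-\E_vx}\cosh\sqrt{2x}$, where $x=r_{s,k}^\top A_sr_{s,k}$. Here $|x|\le b\Delta|A||Z|^2\le|Z|^2/8$ for a standard normal vector $Z$. Since $|\cosh\sqrt{2x}-1-x|\le|x|^2e^{|x|}$,
\[
\|\kappa-1-(x-\E_vx)\|_2\le C|A|^2\Delta^2,\qquad\text{and so}\qquad \E_v|\kappa|^2\le1+C|A|^2\Delta^2 .
\]
The product therefore has $L^2$ norm at most $e^{C|A|^2\Delta}$. Apply Cauchy's formula on the torus where every coordinate of $A$ has modulus $(jm)^{1/2}$. This is allowed if $j\le m/(64b^2n)$, and it gives $\|\Pi_\alpha\|_2\le e^{Cnj}(jm)^{-j/2}$. There are at most $n^j$ indices with $|\alpha|=j$.

(b) If $A_s=z_sz_s^\top$ for every $s$, then $\E_v\cosh(\sqrt2z_s^\top r_{s,k})=\exp(z_s^\top v_{s,k}z_s)$. The expectation of \eqref{e:Pi} is then equal to 1. By homogeneity, each $\Psi_j$ with $j\ge1$ vanishes at all such $A$.

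Write $\Psi_j$ as a polynomial in the matrix entries. The entry $(A_s)_{ll'}$ corresponds to the operator $\partial^s_{ll'}$. Put two monomials in the same class if they become the same monomial in the $z_s$ under the substitution $A_s=z_sz_s^\top$. The coefficients in each class then sum to zero. On the other hand, \eqref{e:wave} lets us exchange indices between two factors with the same $s$. So all monomials in a class give the same derivative of $f$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
For the upper bounds we may assume that $m$ is large.

{\it Sufficiency in (a).} Choose $\rho>0$ such that $f$ is holomorphic near the closed complex $\rho$-neighborhood $\cK_\rho$ of $\cK$. Let $J=\lfloor\eta m\rfloor$, with $\eta>0$ small. Theorem \ref{t:approx}(c) gives $P$ of degree at most $J$ with $|P-f|\le Ce^{-cJ}$ on $\cK_\rho$. Its coefficients may be taken real. For $h$ holomorphic near $\cK_\rho$ and $|\alpha|=j$, Cauchy's inequality gives $|\partial^\alpha h(\bQ)|\le(Cj)^j\sup_{\cK_\rho}|h|$. By Lemma \ref{l:Pi}(a),
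\begin{equation}\label{e:sum}
\sum_{1\le|\alpha|\le J}\|\Pi_\alpha\|_2\,|\partial^\alpha h(\bQ)|
\le\sup_{\cK_\rho}|h|\sum_{j=1}^J\Big(\frac{C_1j}m\Big)^{j/2}\le C\Delta^{1/2}\sup_{\cK_\rho}|h| .
\end{equation}
In the last step we take $C_1\eta\le1/4$, so that the $j$th term is at most $(C_1j\Delta)^{1/2}2^{1-j}$. With $h=P$, \eqref{e:exp} and \eqref{e:sum} give $\Var_v\hat f\le C\Delta$. By Lemma \ref{l:Pi}(b),
\[
\E_v\hat f-f(\bQ)=(P-f)(\bQ)+\sum_{j=1}^J\Psi_j(\partial)(P-f)(\bQ).
\]
With $h=P-f$, \eqref{e:sum} bounds this by $Ce^{-cJ}$. Now apply \eqref{e:bv}.

{\it Sufficiency in (b).} Let $P_J$ be a best approximation of $f$ on $\cK$ of degree at most $J$. Apply Theorem \ref{t:approx}(a) and (b) to the series $\sum_{l\ge J}(P_{l+1}-P_l)$. This shows that $\sup_\cK|\partial^\alpha(P_J-f)|$ decays faster than every power of $J$, for each fixed $\alpha$. Take $P=P_J$ with $J=\lfloor m^{1/8}\rfloor$, and fix an integer $p\ge1$.

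By Theorem \ref{t:approx}(a) and Lemma \ref{l:Pi}(a), the terms of order $j$ in \eqref{e:exp} have total $L^2$ norm at most $(CJ^2m^{-1/2})^j\le(Cm^{-1/4})^j$. The orders $j\ge4p$ thus contribute $O(\Delta^p)$. The remaining orders have $L^2$ norm $O(\Delta^{1/2})$. Their means are $\Psi_j(\partial)(P-f)(\bQ)=O(\Delta^p)$ by Lemma \ref{l:Pi}(b). So the bias is $O(\Delta^p)$. The case $p=1$ shows that the variance is $O(\Delta)$, and \eqref{e:bv} applies.

{\it Necessity.} Suppose that $m_N=\lceil C_2\log N\rceil$ suffices. Then $M_{N,m_N}$ is bounded, and every large $m$ equals $m_N$ for some $N\ge e^{(m-1)/C_2}$. Lemma \ref{l:inv}, with $J=C_3m$ and a large integer $C_3$, gives $\cE_{C_3m}(f,\cK)\le Ce^{-cm}$. By Theorem \ref{t:approx}(b), $f$ is analytic. If instead $m_N=\lceil N^\epsilon\rceil$ suffices for every $\epsilon\in(0,1)$, the same argument gives $\cE_{C_3m}(f,\cK)=O(m^{-1/(2\epsilon)})$. Hence $f$ is smooth.

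In either case, suppose that \eqref{e:wave} fails. Theorem \ref{t:rate}, which is proved independently below, gives $\cR_{N,m}\ge c\Delta^3$. Then no sequence $m_N=O(N^{1/7})$ suffices, a contradiction.
\end{proof}

\begin{remark}\label{r:sharp}
Suppose that some $m_N=o(\log N)$ suffices. Taking $J=\lfloor(\log N)/(2c)\rfloor$ in Lemma \ref{l:inv} gives $\limsup_J\cE_J(f,\cK)^{1/J}\le e^{-c}$, where $c$ does not depend on $f$. For $q=d=1$ and $f(Q)=1/(Q-a')$, this upper limit tends to 1 as $a'\uparrow a$, by Bernstein's ellipse theorem. So there are analytic functions for which no sequence $m_N=o(\log N)$ suffices.
\end{remark}

\subsection{Proof of Theorem \ref{t:rate}}

\begin{proof}[Proof of the upper bound]
The bound is trivial for $m<q$. Otherwise, fix the volatility of one group and put
\[
D=\sum_s\sum_{k<m}|v_{s,k+1}-v_{s,k}|^2\le\Delta\sum_s\int_0^{1-\Delta}|\Sigma_s(t+\Delta)-\Sigma_s(t)|^2dt .
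\]
Condition \ref{c:bd} gives $D\le C\Delta$, and Condition \ref{c:H} gives $\|D\|_2\le C\Delta^{1+2H}$. Let $|A|\le\sqrt m$, and let $Y=\prod_{s,k}\cosh(z_{s,k}^\top r_{s,k})$. For complex $z$ and $r\sim\cN(0,v)$,
\begin{equation}\label{e:cosh}
\E\cosh(z^\top r)=e^{z^\top vz/2},\qquad \E|\cosh(z^\top r)|^2=|e^{z^\top vz/2}|^2\cosh(\bar z^\top vz).
\end{equation}
The second identity follows from $2|\cosh(x+\ii y)|^2=\cosh2x+\cos2y$. Given the $o_k$, the mean of $Y$ is therefore $\exp(\ii\langle A,\bQ\rangle+\sum_B\xi_B)$, where for a block $B$ of day $s$,
\[
\xi_B=\sum_{k\in B}\tr(\Gamma_kv_{s,k}),\qquad \Gamma_k=\tfrac12z_{s,k}z_{s,k}^\top-\ii A_s .
\]
We have $\sum_{k\in B}o_ko_k^\top=I$, and the columns are exchangeable. Hence $\sum_{k\in B}\Gamma_k=0$ and $\E_o\Gamma_k=0$. Also $|\Gamma_k|\le C|A|$. In $\xi_B$ we may subtract from every $v_{s,k}$ the first covariance in the block. So the $\xi_B$ are independent and centered, and $\sum_B\sup_o|\xi_B|^2\le C|A|^2D\le C$. A second order expansion of each exponential gives
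\[
\big|\E_oe^{\sum\xi_B}-1\big|\le C|A|^2D,\qquad \E_o\big|e^{\sum\xi_B}\big|^2\le1+C|A|^2D .
\]
Moreover, $\prod_{s,k}\cosh(\bar z_{s,k}^\top v_{s,k}z_{s,k})\le e^{C|A|^2\Delta}$. By \eqref{e:cosh},
\[
|\E_v\E_oY-e^{\ii\langle A,\bQ\rangle}|\le C|A|^2D,\qquad \E_v|\E_oY|^2\le\E_v\E_o|Y|^2\le1+C|A|^2\Delta .
\]
It follows that $\Var_v(\E_oY)\le C|A|^2\Delta$. Integrate against $w$, using Minkowski's inequality and $\int_{|A|>\sqrt m}|w|\le C\Delta^3$. We obtain $|\E_v\hat f-f(\bQ)|\le C(D+\Delta^3)$ and $\Var_v\hat f\le C\Delta$. Inequality \eqref{e:bv} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound]
By Lemma \ref{l:two}, it is enough to obtain the term $\Delta^{1+2H}$. By continuity, \eqref{e:wave} fails for some $s$ at an interior point $\bQ$. Let $f''$ be the Hessian there in the $s$th argument. We claim that for some $x,y\in\mathbb R^q$,
\[
\Lambda=f''[xx^\top,yy^\top]-f''[x\odot y,x\odot y]\ne0 .
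\]
Otherwise, polarization in $x$ and in $y$ gives
\[
2f''[x\odot x',y\odot y']=f''[x\odot y,x'\odot y']+f''[x\odot y',x'\odot y].
\]
Each of the three pairings is then the average of the other two. So they are equal, which is \eqref{e:wave}. This proves the claim.

Let $\vartheta$ be uniform on $[0,2\pi)$, and define the centered random matrices
\[
U^0=(xx^\top+yy^\top)\cos\vartheta,\qquad U^1=(xx^\top-yy^\top)\cos\vartheta+2(x\odot y)\sin\vartheta .
\]
For $u\in\mathbb R^q$, write $(u^\top x,u^\top y)=\varrho(\cos\psi,\sin\psi)$. Then $u^\top U^0u=\varrho^2\cos\vartheta$ and $u^\top U^1u=\varrho^2\cos(\vartheta-2\psi)$ have the same law. Comparing characteristic functions, we see that for small $\epsilon$ the Gaussian mixtures $\cN(0,\Delta(Q_s+\epsilon U^j))$, $j=0,1$, coincide. However,
\[
\E f''[U^0,U^0]-\E f''[U^1,U^1]=2\Lambda .
\]

In model $j\in\{0,1\}$ the groups are i.i.d. On day $s$ of a group, let
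\[
\Sigma_s(t)=Q_s+2\epsilon\sin^2(\pi mt)\,U_k,\qquad (k-1)\Delta\le t\le k\Delta,\qquad \epsilon=\eta\Delta^H ,
\]
where the $U_k$ are independent copies of $U^j$. On each other day $s'$ the spot covariance is $Q_{s'}$. An increment of $\Sigma_s$ over time $h$ is at most $C\epsilon\min(1,h/\Delta)\le C\eta h^H$. So Conditions \ref{c:ind}--\ref{c:H} hold for small $\eta$. All returns are independent, and their laws are the same in both models.

The integrated covariance on day $s$ is $Q_s+S$ with $S=\epsilon\Delta\sum_kU_k$. Here $\E S=0$ and $\E|S|^3\le C\epsilon^3\Delta^{3/2}$. Taylor's formula gives
\[
\E_0\tilde\theta-\E_1\tilde\theta=\Lambda\epsilon^2\Delta+O(\epsilon^3\Delta^{3/2}).
\]
For small fixed $\eta$, this is at least $c\Delta^{1+2H}$ in absolute value. Every estimator with finite error has $\E_0\hat\theta=\E_1\hat\theta$. Its error is therefore at least $c\Delta^{1+2H}/2$ in one of the two models.
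\end{proof}

\section{Proofs of the results of Sections \ref{s:ext} and \ref{s:app}}

\subsection{Proof of Theorem \ref{t:lev}}

\begin{proof}[Proof of the upper bound]
Fix a group with starting time $T$. The differences of returns in \eqref{e:diff} are $y_j=\int_{t_j}^{t_{j+1}}\psi\sigma\,dW$, where $\psi$ equals $-1$ on the first half of the interval and $1$ on the second. Define $\bar y_j$ and $\bar\bQ$ by replacing $\sigma$ with $\bar\sigma$ and $\Sigma$ with $\bar\sigma\bar\sigma^\top$. Each component of $e=\check\bQ-\bQ$ is a sum of the martingale differences $y_jy_j^\top-\int_{t_j}^{t_{j+1}}\Sigma\,dt$. Let $\bar e$ be the corresponding quantity for $\bar\sigma$.

The Burkholder--Davis--Gundy inequality gives $\|y_j\|_8+\|\bar y_j\|_8\le C\Delta^{1/2}$ and $\|y_j-\bar y_j\|_4\le C\delta\Delta^{1/2}$. So the summands of $e$ and $\bar e$ have $L^4$ norm at most $C\Delta$. Those of $e-\bar e$ have $L^2$ norm at most $C\delta\Delta$. Summing the martingale differences,
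\[
\|e\|_4+\|\bar e\|_4\le C\Delta^{1/2},\qquad \|e-\bar e\|_2\le C\delta\Delta^{1/2}.
\]
Also $\|\bQ-\bar\bQ\|_4\le C\delta$. The first two derivatives of $f$ are bounded and $\delta\ge\Delta^{1/2}$. Therefore
\[
\big\|f(\check\bQ)-f(\bQ)-\langle\nabla f(\bar\bQ),\bar e\rangle\big\|_2
\le C\big(\|e\|_4^2+\|e-\bar e\|_2+\|\bQ-\bar\bQ\|_4\|\bar e\|_4\big)\le C\delta\Delta^{1/2}.
\]
Now $\bar y_j=\bar\sigma(t_j)w_j$, where $w_j=W(t_{j+1})-2W(t_j+\Delta)+W(t_j)\sim\cN(0,2\Delta I)$. The $w_j$ are independent of the $\sigma$-algebra generated by $\cF_T$ and all the $W(t_l)$, and $\bar\sigma$ is measurable with respect to that $\sigma$-algebra. Hence $\E[\langle\nabla f(\bar\bQ),\bar e\rangle\mid\cF_T]=0$. These terms are thus martingale differences across groups, and their average has $L^2$ norm at most $C(\Delta/N)^{1/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
The models in Lemma \ref{l:two} satisfy Condition $1'$, so it remains to obtain the term $\delta\Delta^{1/2}$. Since $f$ is not affine, it has a nonzero second derivative at some interior point $\bQ$. Say this derivative is in the direction $A$ for day $s$ and the direction $A'$ for day $s'$, where $s\le s'$. Let $\chi(t)=4\sin^2(2\pi t)$, whose integral over each half day is 1.

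We again use i.i.d.\ groups. Start from the constant spot covariances $\bQ$. Add $\eta\Delta^{1/2}\zeta\chi(t)A$ in the first half of day $s$, and add $\eta\delta\xi\chi(t)A'$ in the second half of day $s'$. Here $\zeta$ is a symmetric random sign that is $\cF_0$-measurable, and $\xi$ is another sign. Let $Y$ be the vector of returns in the first half of day $s$.
\begin{itemize}
\item In model 1, $\xi=\zeta$.
\item In model 0, $\xi$ is drawn from the conditional law of $\zeta$ given $Y$, using an independent uniform variable that is $\cF_0$-measurable.
\end{itemize}
Both volatilities are adapted. The curves have Lipschitz constant at most $C\eta$ and lie within $C\eta\delta$ of the constants. So Conditions $1'$, \ref{c:bd} and \ref{c:H} hold for small $\eta$, with $\bar\sigma$ equal to the square roots of these constants.

The pair $(Y,\xi)$ has the same law in both models. Given $(Y,\zeta,\xi)$, the other returns are independent centered Gaussian vectors whose covariances depend only on $\xi$. Thus the data have the same law in both models.

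Let $p_\pm$ be the density of $Y$ given $\zeta=\pm1$. The Kullback--Leibler divergence between $p_+$ and $p_-$ is at most $Cm\eta^2\Delta=C\eta^2$. For small $\eta$, it follows that
\[
\E_1\zeta\xi-\E_0\zeta\xi=1-\E\big(\E[\zeta\mid Y]^2\big)=\int\frac{2p_+p_-}{p_++p_-}\ge\int\min(p_+,p_-)\ge\frac12 .
\]
The value of $f$ at the integrated covariances of the group can be written as $a_0+a_1\zeta+a_2\xi+a_3\zeta\xi$, with the same constants in both models. The coefficient $a_3$ is $\eta^2\delta\Delta^{1/2}$ times an average of the chosen second derivative near $\bQ$. So $|a_3|\ge c\delta\Delta^{1/2}$ for small fixed $\eta$. Both signs are centered in both models. Hence $|\E_1\tilde\theta-\E_0\tilde\theta|\ge|a_3|/2$, and we conclude as in the proof of Theorem \ref{t:rate}.
\end{proof}

\subsection{Proof of Corollary \ref{c:acf}}

\begin{proof}
The variable $\phi_1(R_i(1))$ is $\log Q_i$ plus a centered $\log\chi_1^2$ variable, so it has a finite fourth moment. Apply Proposition \ref{p:sign} to $\phi_1$ and $\phi_2$ with $d=1$. For $h\ge1$, apply it also with $d=h+1$ to $\phi_1(x_1)\phi_1(x_d)$, whose proxy is $X_iX_{i+h}$. By Remark \ref{r:overlap}, each average in $\hat\gamma_h$ differs from its oracle version by $o_P(N^{-1/2})$. The sample mean of the $\log Q_i$ is $O_P(1)$, so the same holds for $\bar X^2$.
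\end{proof}

\end{document}
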